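\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Hi}{\mathcal H}
\newcommand{\OT}{\mathcal T}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\pa}{\partial_\alpha}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\av}{av}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Local existence for the inhomogeneous Muskat problem]{A short proof of local existence for the inhomogeneous Muskat problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pernas-Casta\~no's local existence theorem for two fluids with different densities and viscosities in a porous medium whose permeability jumps across a curve. The curves need not be graphs. All the energy estimates come from one G\aa rding inequality for the linearization at the initial interface, which we compute modulo compact operators. The proof also gives uniqueness, instant smoothing and the exact time regularity at $t=0$.
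\end{abstract}

\maketitle

\section{Introduction}

Two immiscible fluids move in a planar porous medium according to Darcy's law,
\[
\frac{\mu}{\kappa}\,U=-\nabla p-(0,g\rho),\qquad \nabla\cdot U=0 .
\]
The viscosity and the density are $(\mu^1,\rho^1)$ above a moving curve $z(\alpha,t)$ and $(\mu^2,\rho^2)$ below it. The permeability is $\kappa^1$ above a fixed curve $h(\alpha)$, which lies under $z$, and $\kappa^2$ below it. We assume $\kappa^1,\kappa^2>0$, $\mu^1,\mu^2\ge0$ and $\mu^1+\mu^2>0$.

We identify $\R^2$ with $\C$, so that $x^\perp=ix$ and $x\cdot y=\re(\bar xy)$. A prime denotes $\pa$, and $\T=\R/2\pi\Z$. All curves satisfy $z(\alpha+2\pi)=z(\alpha)+2\pi$, and for a curve ``$z\in H^s$'' means $z-\alpha\in H^s(\T)$. The vorticity is carried by $z$ and $h$, with real periodic amplitudes $\varpi_1$ and $\varpi_2$. Summed over the periods, the Biot--Savart law reads
\begin{equation}\label{bs}
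\overline{U(x)}=\frac1{4\pi i}\int_\T\Big(\varpi_1(\beta)\cot\frac{x-z(\beta)}2+\varpi_2(\beta)\cot\frac{x-h(\beta)}2\Big)d\beta .
\end{equation}
Let $u(\alpha)$ and $u_h(\alpha)$ be the principal values of $U$ at $z(\alpha)$ and at $h(\alpha)$. Each is the sum of two Birkhoff--Rott integrals. The system derived in \cite{PC} is
\begin{equation}\tag{$P$}
\left\{
\begin{aligned}
&z_t=u+cz',\qquad |z'|^2=A(t),\\
&c=\frac{\alpha+\pi}{2\pi A(t)}\int_\T z'\cdot u'\,d\beta-\frac1{A(t)}\int_{-\pi}^\alpha z'\cdot u'\,d\beta,\\
&\varpi_1=-2\gamma_1\,u\cdot z'-Nz_2',\qquad \varpi_2=-2\gamma_2\,u_h\cdot h',
\end{aligned}\right.
\end{equation}
where
\[
\gamma_1=\frac{\mu^2-\mu^1}{\mu^2+\mu^1},\quad
\gamma_2=\frac{\kappa^1-\kappa^2}{\kappa^1+\kappa^2},\quad
N=2\kappa_*g(\rho^2-\rho^1),\quad
\kappa_*=\frac{\kappa^1}{\mu^1+\mu^2}.
\]
The Rayleigh--Taylor condition is
\[
\sigma=\frac{\mu^2-\mu^1}{\kappa^1}\,u\cdot z'^\perp+(\rho^2-\rho^1)g\,z_1'>0 .
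\]

For constant permeability, local existence under this condition was proved by Ambrose \cite{Am} and by C\'ordoba, C\'ordoba and Gancedo \cite{CCG}. Rougher graphs are treated by abstract parabolic theory in \cite{Ma,AMW}. A flat permeability jump with equal viscosities was studied in \cite{BCG}. Later results with a permeability jump include the one-phase theory for graphs in \cite{GS} and the global solutions for graphs of medium size in \cite{PS}. For two general curves and different viscosities, local existence is due to Pernas-Casta\~no \cite{PC}, who extended the method of \cite{CCG}.

The hypotheses on the curves are that the functions
\[
\mathcal F(z)(\alpha,\beta)=\frac{\beta^2}{|z(\alpha)-z(\alpha-\beta)|^2},\qquad
d(z,h)(\alpha,\beta)=\frac1{|z(\alpha)-h(\beta)|^2}
\]
and $\mathcal F(h)$ are bounded on $\R^2$. The bound on $\mathcal F$ is the arc-chord condition. System $(P)$ also requires the initial curve $z_0$ to have constant speed. This is no restriction: passing to a multiple of arclength preserves $H^k$ and these bounds, and multiplies $\varpi_1$ and $\sigma$ by a positive Jacobian.

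\begin{thm}\label{main}
Let $k\ge3$ be an integer. Let $z_0\in H^k$ have constant speed, let $h\in H^3$, and suppose that $\mathcal F(z_0),\mathcal F(h),d(z_0,h)\in L^\infty$ and that $\sigma>0$ for $z_0$. Then there is $T=T(z_0)>0$, independent of $k$, such that $(P)$ has a unique solution
\[
z\in C([0,T];H^k)\cap C^1([0,T];H^{k-1}),\qquad z(0)=z_0,
\]
with $\mathcal F(z)$ and $d(z,h)$ bounded. It satisfies $\sigma>0$ on $[0,T]$, and $z\in C^1((0,T];H^m)$ for every $m$. Moreover, $z\in C^1([0,T];H^k)$ if and only if $z_0\in H^{k+1}$.
\end{thm}

This is Theorem 1.1 of \cite{PC} with one necessary correction. There the class of the solution is written as $C^1([0,T];H^k)$ for all $z_0\in H^k$. We prove this regularity on $(0,T]$. At $t=0$ it fails unless $z_0\in H^{k+1}$, by the last assertion of the theorem.

The proof in \cite{PC} bounds the inverse of the operator that determines $(\varpi_1,\varpi_2)$ by means of conformal maps. It then estimates the derivatives of the Birkhoff--Rott integrals term by term, and follows $\mathcal F(z)$, $d(z,h)$ and $\min\sigma$ in time. We need none of these steps. The velocity is a smooth function of the curve, so an inequality for its derivative at $z_0$ persists on a small ball around $z_0$. Invariance under shifts of $\alpha$ turns this inequality into energy estimates of every order. The price is that $T$ is not explicit.

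Several ingredients are borrowed. The use of invariance and the chain rule to quasilinearize a moving boundary problem, followed by Galerkin approximation, is due to G\"unther and Prokert \cite{GP,Pr}. Theirs is the closest method to ours. The extra tangential velocity in Section~\ref{apriori} is a form of DeTurck's trick \cite{DT}; see \cite{MOS} for its use in another boundary integral flow. Comparing the Birkhoff--Rott integral with the Hilbert transform is standard \cite{HLS,Am}, and so is the analytic dependence of the Cauchy integral on the curve \cite{LP}. Our injectivity proof is the usual energy argument for transmission problems, a relative of the eigenvalue argument in \cite{CCG,PC}. No result of these papers is assumed.

Section~\ref{inverse} solves for the amplitudes, and Section~\ref{variation} linearizes the velocity. Section~\ref{apriori} contains the energy estimates, and Section~\ref{conclusion} completes the proof.

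\section{The inverse operator}\label{inverse}

\subsection{Notation and tools}
Put $J=(1-\pa^2)^{1/2}$. The real inner product of $H^r=H^r(\T)$ is $\langle f,\varphi\rangle_r=\re\int_\T J^rf\,\overline{J^r\varphi}$, with norm $\norm{\cdot}_r$. It extends to a pairing of $H^{r-1/2}$ with $H^{r+1/2}$. We write $\av f$ for the mean of $f$, and $P_n$ for the projection onto frequencies $|l|\le n$. The Hilbert transform $\Hi$ has symbol $-i\operatorname{sgn}l$, and $\Lambda=\Hi\pa$. For an arc-chord curve $z$ we define the Cauchy integral and its principal value,
\[
\Phi_f(x)=\frac1{2\pi}\int_\T\cot\frac{x-z(\beta)}2\,f(\beta)z'(\beta)\,d\beta,\qquad
S_zf(\alpha)=PV\,\Phi_f(z(\alpha)).
\]
For $z(\alpha)=\alpha$ we have $S_z=\Hi$. Besides Sobolev embeddings and interpolation, we use four textbook facts.

\begin{enumerate}
\item[(F1)] For $p\ge1$ and $0\le r\le p$, multiplication is bounded from $H^p\times H^r$ to $H^r$. The maps $f\mapsto e^f$, $1/f$, $\log|f|$ are smooth on $H^p$, the last two at nowhere vanishing $f$.
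\item[(F2)] If $z\in C^{1,1/2}$ and $f$ is H\"older continuous, then $\Phi_f$ extends continuously to the curve from above and from below, with limits $\Phi_f^\pm=S_zf\mp if$ (Plemelj--Privalov, \cite[Ch.~2]{Mu}).
\item[(F3)] Let $z\mapsto L_z\in\LL(H^r,H^{r'})$ be locally bounded on an open subset of a complex Banach space. If $z\mapsto\int_\T(L_zf)\varphi$ is holomorphic on complex lines for all trigonometric polynomials $f,\varphi$, then $z\mapsto L_z$ is holomorphic in operator norm, hence $C^\infty$ \cite[Ch.~III]{HP}.
\item[(F4)] If $f\in L^2(0,T;H^{r+1/2})$ and $f_t\in L^2(0,T;H^{r-1/2})$, then $f\in C([0,T];H^r)$ \cite[Ch.~1, Thm.~3.1]{LM}.
\end{enumerate}

\begin{lem}\label{compact}
Let $p\ge1$, $0\le r\le p$, $a\in H^p$ and $b\in H^{p-1}$. The following operators are compact:
\[
[\Hi,a]:H^r\to H^r,\qquad [J^r,a]:H^r\to L^2,\qquad f\mapsto bf:H^p\to H^{p-1}.
\]
\end{lem}
\begin{proof}
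By (F1) they depend continuously on $a$ and $b$, so by linearity and density we may take $a=b=e^{il\alpha}$. Then the first has finite rank, the second is bounded into $H^1$, and the third is bounded into $H^p$.
\end{proof}

\subsection{The basic operator}
From now on $s\ge2$ is a real number.

\begin{lem}\label{cauchy}
On the open set of arc-chord curves $z\in H^s$:
\begin{enumerate}
\item[(i)] $z\mapsto S_z\in\LL(H^r)$ is smooth for $0\le r\le s$;
\item[(ii)] $S_z-\Hi$ is compact on $H^r$ for $0\le r<s$;
\item[(iii)] for each $f\in H^{s-1}$, the derivative $v\mapsto(DS_z[v])f$ is compact from $H^s$ to $H^{s-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $0<|\alpha-\beta|\le\pi$. By the arc-chord condition, $z(\alpha)-z(\beta)$ stays away from $2\pi\Z\setminus\{0\}$. Since $H^2\subset C^{1,1/2}$, the kernel of $2\pi(S_z-\Hi)$ is
\begin{align*}
z'(\beta)\cot\frac{z(\alpha)-z(\beta)}2-\cot\frac{\alpha-\beta}2
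&=2\,\frac{z'(\beta)(\alpha-\beta)-z(\alpha)+z(\beta)}{(\alpha-\beta)(z(\alpha)-z(\beta))}+O(1)\\
&=O(|\alpha-\beta|^{-1/2}),
\end{align*}
locally uniformly in $z$. So $S_z-\Hi$ is compact on $L^2$, with locally bounded norm.

For smooth $f$, integration by parts gives $d\Phi_f/dx=\Phi_{f'/z'}$ off the curve. By (F2) both $\Phi_f$ and its derivative extend continuously to each side. Averaging the two limits gives
\[
(S_zf)'=z'S_z(f'/z').
\]
By (F1), a bound for $S_z$ on $H^r$ with $0\le r\le s-1$ therefore implies one on $H^{r+1}$. We get $r=1$ from $r=0$, then $0\le r\le1$ by interpolation, and then $0\le r\le s$ by iteration. These bounds are locally uniform in $z$. The kernel above is holomorphic in $z$ and has an integrable majorant, so (F3) gives (i).

As $n\to\infty$, the operators $(I-P_n)(S_z-\Hi)$ tend to zero in $\LL(L^2)$ and stay bounded in $\LL(H^s)$. By interpolation they tend to zero in $\LL(H^r)$ for $0\le r<s$. This proves (ii).

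If $f\in H^s$, the operator in (iii) is bounded from $H^s$ to $H^s$ by (i) with $r=s$. It is therefore compact into $H^{s-1}$. By (i) with $r=s-1$, it depends continuously on $f\in H^{s-1}$ in the norm of $\LL(H^s,H^{s-1})$. So (iii) follows by density.
\end{proof}

Let $\OO^s$ be the open set of curves $z\in H^s$ with $\mathcal F(z),d(z,h)\in L^\infty$. For $z\in\OO^s$, formula \eqref{bs} gives
\begin{equation}\label{traces}
2i\bar u=S_z(\varpi_1/z')+E_z\varpi_2,\qquad
2i\,\overline{u_h}=S_h(\varpi_2/h')+\tilde E_z\varpi_1,
\end{equation}
where $E_z$ and $\tilde E_z$ have the kernels $\frac1{2\pi}\cot\frac{z(\alpha)-h(\beta)}2$ and $\frac1{2\pi}\cot\frac{h(\alpha)-z(\beta)}2$. We have $\cot\frac{x-y}2=i(e^{ix}+e^{iy})/(e^{ix}-e^{iy})$, and the curves are disjoint. So by (F1) these kernels, as functions of $\alpha$, are bounded in $H^s$ and $H^3$ respectively, uniformly in $\beta$ and locally uniformly in $z$. By (F3),
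\begin{equation}\label{cross}
z\mapsto E_z\in\LL(L^2,H^s)\quad\text{and}\quad z\mapsto\tilde E_z\in\LL(L^2,H^3)\quad\text{are smooth on }\OO^s.
\end{equation}

Let $X^s$ be the space of real pairs $\varpi=(\varpi_1,\varpi_2)\in H^{s-1}\times H^1$, and set
\[
\OT_z\varpi=(2u\cdot z',\,2u_h\cdot h')=\big(\im(2i\bar uz'),\,\im(2i\,\overline{u_h}h')\big).
\]
With $M=\operatorname{diag}(\gamma_1,\gamma_2)$, the last line of $(P)$ is $(I+M\OT_z)\varpi=(-Nz_2',0)$.

\subsection{Invertibility}

\begin{prop}\label{invert}
For $z\in\OO^s$ the operator $I+M\OT_z$ is invertible on $X^s$. The resulting maps $z\mapsto\varpi\in X^s$ and $z\mapsto u,\sigma\in H^{s-1}$ are smooth on $\OO^s$.
\end{prop}
\begin{proof}
By Lemmas~\ref{compact} and \ref{cauchy}, the operator $\varpi_1\mapsto\im(z'S_z(\varpi_1/z'))$ differs by a compact operator from $\im\Hi\varpi_1=0$. The same holds on $h$, and the cross terms are compact by \eqref{cross}. So $\OT_z$ is compact, and it depends smoothly on $z$. By the Fredholm alternative and the smoothness of inversion, it remains to prove injectivity.

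Suppose that $(I+M\OT_z)\varpi=0$. The field $U$ in \eqref{bs} has zero curl and divergence off the curves. By (F2) its limits on $z$ are
\[
U^\pm=u\mp\frac{\varpi_1}{2|z'|^2}z',
\]
and similarly on $h$. In particular its normal component is continuous. Let $\lambda_1$ equal $1-\gamma_1$ above $z$ and $1+\gamma_1$ below. Define $\lambda_2$ in the same way from $\gamma_2$ and $h$, and put $\lambda=\lambda_1\lambda_2$. On $z$,
\[
(1+\gamma_1)U^-\cdot z'-(1-\gamma_1)U^+\cdot z'=\varpi_1+2\gamma_1u\cdot z'=0,
\]
and similarly on $h$. So the tangential component of $\lambda U$ is continuous. Hence $\lambda U=\nabla\phi$, where $\phi$ is continuous and piecewise $C^1$ on $\R^2$, and $\phi(x+2\pi)-\phi(x)$ is a constant.

As $x_2\to\pm\infty$ we have $U=\mp\Gamma+O(e^{-|x_2|})$, where $\Gamma=\frac1{4\pi}\int_\T(\varpi_1+\varpi_2)$ is real. Let $\lambda_\pm$ be the values of $\lambda$ there. The constant above equals both $-2\pi\lambda_+\Gamma$ and $2\pi\lambda_-\Gamma$. Since $\lambda_++\lambda_->0$, we get $\Gamma=0$. So $\phi$ is periodic and bounded, $U$ decays exponentially, and
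\[
\int_{\T\times\R}\lambda|U|^2=\int_{\T\times\R}\nabla\cdot(\phi U)=0 .
\]
If both viscosities are positive, then $\lambda>0$ and $U=0$. If one vanishes, we get $U=0$ on one side of $z$. The normal component of $U$ then vanishes on $z$, and the same integration over the other side, with $\lambda_2$ in place of $\lambda$, gives $U=0$ there too. The jumps of $U$ now show that $\varpi=0$.
\end{proof}

Since $\varpi$ is unique, $u=u(z)$ does not depend on $s$. For the same reason it commutes with shifts: $u(z(\cdot+\xi))=u(z)(\cdot+\xi)$.

\section{Variation of $\varpi$ and of the Birkhoff--Rott integrals}\label{variation}

Fix $z\in\OO^s$. We write $\delta$ for the derivative at $z$ in a direction $v\in H^s$, and we put
\[
q=q_1+iq_2=v'/z',\qquad\text{so that}\qquad\delta z'=q_1z'+q_2z'^\perp .
\]
For expressions that are real-linear and bounded from $v\in H^s$ to $H^{s-1}$, the symbol $\simeq$ means equality up to a compact operator. Thus we may replace $S_z$ by $\Hi$, replace $\Hi^2$ by $-I$, and commute $\Hi$ with coefficients in $H^{s-1}$.

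\begin{lem}\label{lin}
We have $\ \delta u\cdot z'^\perp\simeq-\kappa_*\sigma\,\Hi q_2-\tfrac12\gamma_1\varpi_1q_2$.
\end{lem}
\begin{proof}
Differentiate the first identity in \eqref{traces}. The term containing $DS_z$ is compact by Lemma~\ref{cauchy}(iii). The term $\delta(E_z\varpi_2)$ is bounded into $H^s$, hence compact. With the real function $\zeta=\delta\varpi_1-\varpi_1q_1$, we are left with
\[
2iz'\,\overline{\delta u}\simeq z'S_z\Big(\frac{\delta\varpi_1-\varpi_1q}{z'}\Big)\simeq\Hi\zeta-i\varpi_1\Hi q_2 .
\]
The real and imaginary parts of this relation are
\begin{equation}\label{parts}
2\,\delta u\cdot z'^\perp\simeq\Hi\zeta,\qquad 2\,\delta u\cdot z'\simeq-\varpi_1\Hi q_2 .
\end{equation}
Next, $\varpi_1=-(2\gamma_1u+iN)\cdot z'$, while $(2\gamma_1u+iN)\cdot z'^\perp=2\kappa_*\sigma$. Differentiating the first equality gives
\[
\zeta=-2\kappa_*\sigma q_2-2\gamma_1\,\delta u\cdot z'\simeq-2\kappa_*\sigma q_2+\gamma_1\varpi_1\Hi q_2 .
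\]
Insert this in the first relation of \eqref{parts}.
\end{proof}

\section{A priori estimates on $z(\alpha,t)$}\label{apriori}

\subsection{The tangential velocity}
For $z\in\OO^s$, of constant speed or not, define $c_0=c_0(z)\in H^{s-1}$ by
\[
c_0'=\av\re(u'/z')-\re(u'/z'),\qquad\av c_0=0,
\]
and set
\[
V(z)=u+\tau z',\qquad\tau=c_0-\Hi\log|z'| .
\]
The map $V:\OO^s\to H^{s-1}$ is smooth and commutes with shifts. The term $\Hi\log|z'|$ will supply dissipation in the tangential direction. It vanishes if $z$ has constant speed, and in that case $c=c_0-c_0(-\pi)$. So the first equation of $(P)$ becomes
\begin{equation}\label{PV}
z_t=V(z)-c_0(-\pi)\,z' .
\end{equation}
We shall solve $z_t=V(z)$, and recover the last term by a shift.

\begin{prop}\label{garding}
Let $z_0\in\OO^s$ satisfy $\sigma>0$. There are $\nu,C>0$ and a closed ball $\BB\subset\OO^s$ centred at $z_0$, on which $V$ and $DV$ are bounded and $\sigma>0$, such that
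\begin{equation}\label{G}
\langle DV(z)v,v\rangle_{s-1/2}\le-\nu\norm v_s^2+C\norm v_{s-1/2}^2\qquad(z\in\BB,\ v\in H^s).
\end{equation}
\end{prop}
\begin{proof}
Since $DV$ is continuous with values in $\LL(H^s,H^{s-1})$, it suffices to prove \eqref{G} at $z=z_0$. By Lemma~\ref{compact},
\[
\delta(u'/z')-(\delta u/z')'=\frac{z''}{(z')^2}\,\delta u-\frac{u'}{z'}\,q
\]
is compact from $H^s$ to $H^{s-2}$. Hence $\delta c_0\simeq-\re(\delta u/z')$. Also $\delta\log|z'|=q_1$ and $\im(\delta u/z')=\delta u\cdot z'^\perp/|z'|^2$. Lemma~\ref{lin} therefore gives
\begin{equation}\label{dV}
\frac{\delta V}{z'}=\frac{\delta u}{z'}+\delta c_0-\Hi q_1+\tau q\simeq(\tau-\Hi)q_1+i\,(b-a\Hi)q_2,
\end{equation}
with real coefficients in $H^{s-1}$:
\[
a=\frac{\kappa_*\sigma}{|z'|^2}>0,\qquad b=\tau-\frac{\gamma_1\varpi_1}{2|z'|^2}.
\]

Write $J^sv=z'w$ with $w=w_1+iw_2$, so that $\norm w_0$ is comparable to $\norm v_s$. We now work modulo compact operators from $H^s$ to $L^2$. Then $J^{s-1}v'$ equals $-\Hi J^sv$. So by Lemma~\ref{compact}, $J^{s-1}q$ equals $-\Hi w$, and by \eqref{dV}, $J^{s-1}\delta V$ equals
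\[
-z'\big[(w_1+\tau\Hi w_1)+i\,(aw_2+b\Hi w_2)\big].
\]
Pair this with $J^sv=z'w$. For real $f\in H^{s-1}$ we have $2\int fw_j\Hi w_j=\int w_j[f,\Hi]w_j$, so the terms containing $\tau$ and $b$ reduce to compact commutators. Thus, for a compact operator $K:H^s\to L^2$,
\[
\langle\delta V,v\rangle_{s-1/2}\le-\int_\T|z'|^2(w_1^2+aw_2^2)\,d\alpha+\norm{Kv}_0\norm v_s .
\]
Since $K(I-P_n)\to0$ in norm, $\norm{Kv}_0\le\varepsilon\norm v_s+C_\varepsilon\norm v_{s-1/2}$ for every $\varepsilon>0$. Young's inequality now gives \eqref{G}.
\end{proof}

Integrating \eqref{G} along a segment, we obtain for $z,z+v\in\BB$
\begin{equation}\label{mono}
\langle V(z+v)-V(z),v\rangle_{s-1/2}\le-\nu\norm v_s^2+C\norm v_{s-1/2}^2 .
\end{equation}

\subsection{The $H^3$ norm}
Let $z_0$ be as in Theorem~\ref{main}. Take $s=5/2$, and let $\BB$ be the corresponding ball, of radius $R$. For large $n$, consider the ordinary differential equation
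\begin{equation}\label{gal}
z^n_t=P_nV(z^n),\qquad z^n(0)=\alpha+P_n(z_0-\alpha),
\end{equation}
where $z^n-\alpha$ is a trigonometric polynomial of degree at most $n$. We drop the index $n$ in the estimates, and no constant will depend on it.

Differentiating $V(z(\cdot+\xi))=V(z)(\cdot+\xi)$ at $\xi=0$ gives
\[
V(z)'=DV(z)z' .
\]
As long as $z\in\BB$, inequality \eqref{G} then yields
\[
\frac12\frac d{dt}\norm{z'}_2^2=\langle DV(z)z',z'\rangle_2\le-\nu\norm{z'}_{5/2}^2+C\norm{z'}_2^2 .
\]
For $t\le1$ it follows that $\norm{z'}_2\le C$. We also have $\norm{z_t}_{3/2}\le C$, since $V$ is bounded on $\BB$. Interpolation between $H^{3/2}$ and $H^3$ gives
\begin{equation}\label{holder}
\norm{z(t_1)-z(t_2)}_{5/2}\le C|t_1-t_2|^{1/3}.
\end{equation}
Fix $T\le1$ with $CT^{1/3}\le R/4$, and take $n$ so large that $\norm{z^n(0)-z_0}_{5/2}\le R/4$. Then $z^n$ exists on $[0,T]$ and stays within $R/2$ of $z_0$. This choice of $T$ does not involve $k$.

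\subsection{Higher norms}
The curves $z^n(t)$ are bounded in $H^3$, so they all lie in one compact subset of $\BB$. Every derivative of $V:\OO^{5/2}\to H^{3/2}$ is bounded on that set. Differentiating the shift identity $j$ times gives
\begin{equation}\label{chain}
\pa^jV(z)=DV(z)\pa^jz+Q_j,
\end{equation}
where $Q_1=0$. For $j\ge2$, $Q_j$ is a finite sum of terms $D^mV(z)[\pa^{j_1}z,\dots,\pa^{j_m}z]$ with $m\ge2$, $j_i\ge1$ and $j_1+\dots+j_m=j$. Interpolating with $\norm{z'}_2\le C$, we find
\[
\norm{\pa^{j_i}z}_{5/2}\le C\norm{z'}_{j+1}^{\theta_i},\qquad
\theta_i=\frac{j_i-1/2}{j-1},\qquad
\sum_i\theta_i=\frac{j-m/2}{j-1}\le1 .
\]
Therefore $\norm{Q_j}_{3/2}\le C_j(1+\norm{\pa^jz}_2)$. By \eqref{G}, \eqref{chain} and Young's inequality, for all $j\ge1$,
\begin{equation}\label{energy}
\frac d{dt}\norm{\pa^jz}_2^2+\nu\norm{\pa^jz}_{5/2}^2\le C_j\big(1+\norm{\pa^jz}_2^2\big).
\end{equation}
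Take $j=k-2$. Gronwall's lemma bounds $\pa^jz$ in $L^\infty(0,T;H^2)\cap L^2(0,T;H^{5/2})$, and then \eqref{chain} bounds $\pa^jz_t$ in $L^2(0,T;H^{3/2})$. Thus
\begin{equation}\label{bounds}
z^n\text{ is bounded in }L^2(0,T;H^{k+1/2}),\quad z^n_t\text{ is bounded in }L^2(0,T;H^{k-1/2}).
\end{equation}

Now let $j\ge2$ be arbitrary and put $y=\norm{\pa^jz}_2^2$. Since $\norm{\pa^jz}_{3-j}\le\norm{z'}_2\le C$, interpolation gives $y^p\le C\norm{\pa^jz}_{5/2}^2$ with $p=1+\frac1{2j-2}$. So \eqref{energy} implies $dy/dt\le C_j-\varepsilon_jy^p$ for some $\varepsilon_j>0$. A large multiple of $t^{2-2j}$ is a supersolution on $(0,1]$. Hence
\begin{equation}\label{smooth}
\norm{\pa^jz^n(t)}_2\le C_j\,t^{1-j}\qquad(0<t\le T).
\end{equation}

\section{Conclusion of the local existence}\label{conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Passage to the limit.}
By \eqref{holder} and the Arzel\`a--Ascoli theorem, a subsequence of $z^n$ converges in $C([0,T];H^{5/2})$ to some $Z$ with values in the interior of $\BB$. The integral form of \eqref{gal} passes to the limit in $H^{3/2}$, so
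\[
Z_t=V(Z),\qquad Z(0)=z_0 .
\]
By \eqref{bounds} and (F4), $Z\in C([0,T];H^k)$. By \eqref{smooth} and interpolation, $Z\in C((0,T];H^m)$ for every $m$. Since $V:\OO^m\to H^{m-1}$ is continuous for every $m\ge2$, the equation gives $Z\in C^1([0,T];H^{k-1})$ and $Z\in C^1((0,T];H^m)$ for every $m$. The bounds on $\mathcal F(Z)$ and $d(Z,h)$ and the sign of $\sigma$ hold because $Z([0,T])$ is a compact subset of $\BB$.

\smallskip
\emph{The parametrization.}
Let $\ell=\log|Z'|$. By the definition of $\tau$,
\[
\ell_t=\re\big(V(Z)'/Z'\big)=\re(u'/Z')+\tau'+\tau\ell'=\av\re(u'/Z')-\Lambda\ell+\tau\ell' .
\]
Multiply by $\ell-\av\ell$ and integrate. Since $\Lambda\ge0$,
\[
\frac d{dt}\norm{\ell-\av\ell}_0^2\le\norm{\tau'}_{L^\infty}\norm{\ell-\av\ell}_0^2 .
\]
Here $\tau\in C([0,T];H^2)$ and $\ell(0)$ is constant. So $Z(t)$ has constant speed for all $t$.

The function $c_0(Z(t))(\alpha)$ is continuous, bounded and uniformly Lipschitz in $\alpha$. We can therefore solve
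\begin{equation}\label{shift}
\frac{d\xi}{dt}=-c_0(Z(t))(\xi-\pi),\qquad\xi(0)=0,
\end{equation}
on $[0,T]$. The curve $z(\alpha,t)=Z(\alpha+\xi(t),t)$ has all the properties just proved for $Z$. It solves \eqref{PV}, because $V$ and $c_0$ commute with shifts. Hence it solves $(P)$.

\smallskip
\emph{Uniqueness.}
Let $\tilde z$ be another solution of $(P)$ in the stated class. Put $\tilde\xi(t)=-\int_0^tc_0(\tilde z)(-\pi)\,dt$ and $\tilde Z=\tilde z(\cdot-\tilde\xi)$. Then $\tilde Z_t=V(\tilde Z)$. As long as $\tilde Z\in\BB$, inequality \eqref{mono} gives
\[
\frac d{dt}\norm{\tilde Z-Z}_2^2\le C\norm{\tilde Z-Z}_2^2,
\]
so $\tilde Z=Z$. Since $Z$ stays in the interior of $\BB$, this holds on all of $[0,T]$. Finally $\tilde\xi$ solves \eqref{shift}, so $\tilde\xi=\xi$ and $\tilde z=z$.

\smallskip
\emph{Regularity at $t=0$.}
If $z_0\in H^{k+1}$, what we have proved, with $k+1$ in place of $k$, gives $z\in C^1([0,T];H^k)$. Conversely, suppose that $G=z_t(0)\in H^k$. By \eqref{PV}, $G=V(z_0)+\eta z_0'$ with $\eta\in\R$. For small $\xi$ put $v=z_0(\cdot+\xi)-z_0$. Then
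\[
G(\cdot+\xi)-G=V(z_0+v)-V(z_0)+\eta v' .
\]
Apply \eqref{mono} with $s=k$. Since $\langle v',v\rangle_{k-1/2}=0$ and $\norm v_{k-1/2}^2\le\norm v_{k-1}\norm v_k$, we get
\[
\nu\norm v_k^2\le\big(C\norm v_{k-1}+\norm{G(\cdot+\xi)-G}_{k-1}\big)\norm v_k\le C|\xi|\,\norm v_k .
\]
The difference quotients of $z_0$ are thus bounded in $H^k$, and $z_0\in H^{k+1}$.
\end{proof}

Admissible data in $H^k\setminus H^{k+1}$ do exist, so the correction noted after Theorem~\ref{main} is needed. If $g(\rho^2-\rho^1)>0$, a horizontal line above $h$ has $\varpi=0$ and $\sigma>0$. The hypotheses persist for nearby curves with $z_0'=e^{i\theta}/\av e^{i\theta}$, where $\theta$ is real and small in $H^{k-1}$, and one may choose $\theta\notin H^k$.

\end{document}
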